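\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{\mathcal{H}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\uj}{\mathcal{U}_J}
\newcommand{\ort}{[\perp]}
\newcommand{\sdo}{\,[\dotplus]\,}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{On the $J$-unitary orbits of normal projections\\ in Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\q$ be the set of $J$-normal projections on a Krein space $\h$. Chiumiento, Maestripieri and Mart\'{\i}nez Per\'{\i}a proved that the action of the $J$-unitary group on $\q$ has local cross sections, that the orbits are analytic homogeneous spaces and are the components of $\q$, that $\q$ is an analytic submanifold of $L(\h)$, and that $Q\mapsto QQ^\#$ is a submersion onto the $J$-selfadjoint projections. Here a short proof is given, based on one explicit operator $G$ which intertwines two $J$-normal projections and also their $J$-adjoints.

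If the two projections have the same range, $G$ is itself $J$-unitary. This yields a global polynomial cross section, and a product decomposition, for the $J$-normal projections onto a fixed subspace.
\end{abstract}

\section{Introduction}

Consider a Krein space $\h$, a fundamental symmetry $J$, and the involution $T^\#=JT^*J$ on the algebra $L(\h)$ of bounded operators. The elements of
\[
\q=\{\,Q\in L(\h)\,:\,Q^2=Q,\ QQ^\#=Q^\#Q\,\}
\]
are called $J$-normal projections, and their ranges are exactly the pseudo-regular subspaces of $\h$ \cite{MM}. They have been used to study infinite sums of such subspaces \cite{DMR}, and they have recently been extended to the unbounded setting \cite{CoMM}. The group $\uj$ of $J$-unitary operators acts by conjugation on $\q$, and on the subset $\e$ of $J$-selfadjoint projections.

The geometry of this action was determined by E.~Chiumiento, A.~Maestripieri and F.~Mart\'{\i}nez Per\'{\i}a. Their central result \cite[Theorem 3.8]{CMM} states that, for every $Q_0\in\q$, the map
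\[
p_{Q_0}:\uj\to\uj\cdot Q_0,\qquad p_{Q_0}(U)=UQ_0U^\#,
\]
has local cross sections which are continuous in norm. They also show that the orbits are analytic homogeneous spaces and coincide with the components of $\q$, that $\q$ and $\e$ are analytic submanifolds of $L(\h)$, and that $Q\mapsto QQ^\#$ is an analytic submersion of $\q$ onto $\e$ \cite[Propositions 3.1 and 3.10, Theorem 4.4]{CMM}. The purpose of this note is to give a simpler proof of all these statements (Theorem \ref{section}, Corollary \ref{components} and Theorem \ref{manifold}).

The only earlier proof known to the author is the original one. It splits $\h$ into three regular subspaces. Two of them are handled with the exponential map of the manifold of idempotents. On the third, biorthogonal Riesz bases are constructed and shown to vary continuously. The smooth structure then requires separate constructions of complements for the isotropy algebra and for two spaces of block matrices.

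All of this is replaced below by one formula. Each $Q\in\q$ splits the identity into four projections $E,P,P^\#,F$, with $Q=E+P$. If $E_0,P_0,P_0^\#,F_0$ correspond to $Q_0$, the section is
\begin{equation}\label{formula}
Q\longmapsto G\,(G^\#G)^{-1/2},\qquad G=EE_0+PP_0+P^\#P_0^\#+FF_0 .
\end{equation}
This expression is analytic and $J$-unitary for every operator $Q$ near $Q_0$, whether or not $Q$ is a projection. Consequently $\q$ is locally an analytic retract of $L(\h)$, and its smooth structure follows without computing a tangent space. The tools needed are the binomial series, the inverse function theorem and, for the connectedness of $\uj$, the spectral theorem. No result of \cite{CMM} is used, and $\h$ need not be separable.

The ingredients of \eqref{formula} are classical. For a single projection the construction goes back to Sz.-Nagy and Kato \cite[Ch.~I, \S 4.6]{Kato}; for finite systems of projections in a Banach algebra see G.~Corach, H.~Porta and L.~Recht \cite{CPR}. Its version for orthogonal projections is an auxiliary step in \cite[Lemma 3.5]{CMM}. A.~Abbondandolo and P.~Majer \cite[Propositions 1.1 and 1.2]{AM} treat the selfadjoint idempotents of any Banach $*$-algebra, which already covers $\e$; see also \cite{Jad} for fundamental symmetries. The four projections come from \cite{MM}, and the lemma on retractions is H.~Cartan's \cite{Cartan}. The observation made here is that the normalization in \eqref{formula} does not require the four projections to be $J$-selfadjoint. It is enough that $\#$ permutes them, so the neutral part $P$ needs no separate treatment.

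A second observation is that $G^\#G=I$ whenever $Q$ and $Q_0$ have the same range $\s$, however far apart they are. This gives at once a global cross section as in \cite[Proposition 5.5]{CMM}. It also shows that the set $\q_\s$ of $J$-normal projections onto $\s$ is a topological product (Theorem \ref{product}). Remark \ref{covering} explains how this relates to the covering theorem of \cite{CMM}, whose wording needs a qualification.

The note is arranged as follows. Section 2 fixes the notation and proves two standard facts about $\uj$. The cross section is obtained in Section 3, and the smooth structure in Section 4. Section 5 is concerned with projections having a fixed range.

\section{Preliminaries}

Let $(\h,\langle\,,\rangle)$ be a complex Hilbert space, let $J=J^*=J^{-1}\in L(\h)$, and put $[f,g]=\langle Jf,g\rangle$. The symbols $R(T)$ and $N(T)$ denote the range and the nullspace of $T$, and $Gl(\h)$ is the group of invertible operators.

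The space $L(\h)$ is regarded as a real Banach space, so that $\#$ is a linear isometry, and \emph{analytic} means real analytic. A subset of a Banach space is an \emph{analytic submanifold} if, around each of its points, a bianalytic change of coordinates turns it into an open piece of a closed complemented subspace. An analytic map is a \emph{submersion} if its differential at each point is surjective and has complemented kernel.

\subsection{The group $\uj$}

Recall that $\uj=\{U\in L(\h): U^\#U=UU^\#=I\}$. It is contained in the open set
\[
\w=\{\,G\in Gl(\h)\,:\,\|G^\#G-I\|<1\,\}.
\]
For $G\in\w$ define
\[
u(G)=G\,(G^\#G)^{-1/2},\qquad\text{where}\quad (G^\#G)^{-1/2}=\sum_{n\geq0}\binom{-1/2}{n}(G^\#G-I)^n .
\]
The next lemma is the familiar passage from similarity to unitary equivalence, written for the involution $\#$.

\begin{lem}\label{polar}
The map $u$ is analytic, takes values in $\uj$, and fixes each element of $\uj$. If $G\in\w$ and $A,B\in L(\h)$ satisfy $GA=BG$ and $GA^\#=B^\#G$, then $u(G)\,A\,u(G)^\#=B$.
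\end{lem}

\begin{proof}
The series shows that $u$ is analytic and fixes $\uj$ pointwise. The operator $C=(G^\#G)^{-1/2}$ is a limit of real polynomials in $G^\#G$. Hence $C^\#=C$, and $C$ commutes with every operator commuting with $G^\#G$. Moreover $CG^\#GC=I$. So $U=GC$ is invertible and $U^\#U=I$, that is, $U\in\uj$.

Applying $\#$ to $GA^\#=B^\#G$ gives $AG^\#=G^\#B$. Thus $G^\#GA=G^\#BG=AG^\#G$. Therefore $CA=AC$, and $UA=GAC=BU$.
\end{proof}

The following fact is \cite[Proposition 2.3]{CMM}. The proof given here is the usual one for the matrix groups $U(p,q)$.

\begin{lem}\label{connected}
The group $\uj$ is arcwise connected.
\end{lem}

\begin{proof}
Let $U\in\uj$. The positive invertible operator $A=U^*U$ satisfies $JAJ=A^{-1}$. Hence $JA^tJ=A^{-t}$, i.e. $A^t\in\uj$, for all real $t$. The path $UA^{-t}$, $0\leq t\leq 1/2$, joins $U$ to an operator $V$ which is both unitary and $J$-unitary, and so commutes with $J$. By the spectral theorem, $V=e^{iB}$ for a bounded $B=B^*$ commuting with $J$. The path $e^{itB}$ joins $I$ to $V$ in $\uj$.
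\end{proof}

\subsection{$J$-normal projections and their ranges}

For an arbitrary $Q\in L(\h)$ write
\begin{equation}\label{four}
E=QQ^\#,\quad P=Q(I-Q^\#),\quad P^\#=(I-Q)Q^\#,\quad F=(I-Q)(I-Q^\#).
\end{equation}
The operators attached in this way to $Q_0$ carry the subscript $0$. If $Q\in\q$, then $Q$ and $Q^\#$ are commuting projections. So the four operators in \eqref{four} are projections with sum $I$, the product of any two different ones is zero, and
\begin{equation}\label{sums}
Q=E+P,\qquad Q^\#=E+P^\#,\qquad E^\#=E,\qquad F^\#=F .
\end{equation}

The rest of this subsection is needed only for Proposition \ref{signatures} and Section 5. Given a subspace $\s$, let $\s^{\ort}$ be its orthogonal companion with respect to $[\,,]$, and let $\s^\circ=\s\cap\s^{\ort}$. The sign $[\dotplus]$ indicates a $J$-orthogonal direct sum. A subspace $\m$ is \emph{regular} if it is the range of a projection $E_\m\in\e$, which is then unique. A closed subspace $\s$ is \emph{pseudo-regular} if $\s=\m\sdo\s^\circ$ for some regular $\m$. If $Q\in\q$ and $\s=R(Q)$, then $\s^{\ort}=N(Q^\#)=R(F+P)$, and so
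\begin{equation}\label{ranges}
\s=R(E)\sdo R(P),\qquad \s^{\ort}=R(F)\sdo R(P),\qquad \s^\circ=R(P).
\end{equation}

\section{The orbits of the action}

\subsection{A local analytic cross section}

For $Q_0\in\q$ and $Q\in L(\h)$ set
\[
G(Q,Q_0)=EE_0+PP_0+P^\#P_0^\#+FF_0 .
\]
This is a continuous real polynomial in $Q$, and $G(Q_0,Q_0)=I$. If $Q\in\q$, then \eqref{sums} shows that $G=G(Q,Q_0)$ satisfies
\begin{equation}\label{intertwine}
GQ_0=EE_0+PP_0=QG,\qquad GQ_0^\#=EE_0+P^\#P_0^\#=Q^\#G .
\end{equation}

\begin{teo}\label{section}
Let $Q_0\in\q$. There exist an open neighborhood $\Omega$ of $Q_0$ in $L(\h)$ and an analytic map $s_{Q_0}:\Omega\to L(\h)$, with values in $\uj$, such that $s_{Q_0}(Q_0)=I$ and
\[
s_{Q_0}(Q)\,Q_0\,s_{Q_0}(Q)^\#=Q\qquad\text{for all }Q\in\q\cap\Omega .
\]
Consequently, $p_{Q_0}$ has a local continuous cross section through each point of $\uj$, and the quotient topology of $\uj\cdot Q_0$ is the norm topology.
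\end{teo}

\begin{proof}
Take $\Omega=\{Q\in L(\h):G(Q,Q_0)\in\w\}$ and $s_{Q_0}(Q)=u(G(Q,Q_0))$. The first assertion follows from \eqref{intertwine} and Lemma \ref{polar}.

Given $V\in\uj$, put $Q_1=VQ_0V^\#$. The map
\begin{equation}\label{translate}
Q\longmapsto s_{Q_1}(Q)\,V
\end{equation}
is a cross section of $p_{Q_0}$ near $Q_1$, and it sends $Q_1$ to $V$. So the continuous surjection $p_{Q_0}$ is open for the norm topology of the orbit, and hence it is a quotient map.
\end{proof}

\subsection{The components of $\q$}

\begin{coro}\label{components}
The orbits are open in $\q$, and they are its connected components. The set $\e$ is a union of components of $\q$.
\end{coro}

\begin{proof}
The orbits form a partition of $\q$. They are open by Theorem \ref{section} and connected by Lemma \ref{connected}. The set $\e$ is invariant under the action.
\end{proof}

For completeness, the numerical description of the orbits in \cite[Proposition 3.10]{CMM} is also derived. It was obtained there from a theorem of A.~Gheondea \cite{G}, and it is not used in the sequel.

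A regular subspace can be written as $\m=\m_+\sdo\m_-$, where $(\m_\pm,\pm[\,,])$ are Hilbert spaces whose norms are equivalent to that of $\h$. The \emph{signatures} of $\s=\m\sdo\s^\circ$ are the Hilbert dimensions of $\m_+$, $\m_-$ and $\s^\circ$; they depend only on $\s$. For these facts see \cite[Ch.~1]{AI}. The \emph{cosignatures} of $\s$ are the first two signatures of $\s^{\ort}$.

\begin{prop}\label{signatures}
Two projections $Q,Q_0\in\q$ lie in the same orbit if and only if their ranges have equal signatures and equal cosignatures.
\end{prop}

\begin{proof}
A $J$-unitary operator preserves these five numbers. Conversely, suppose that they agree. By \eqref{ranges} there are bounded invertible operators
\[
V:R(E_0)\to R(E),\qquad W:R(F_0)\to R(F),\qquad B:R(P_0)\to R(P),
\]
where $V$ and $W$ preserve $[\,,]$. The operators $A=BP_0$ and $C=B^{-1}P$ in $L(\h)$ satisfy $A=PAP_0$, $C=P_0CP$, $CA=P_0$ and $AC=P$. Put
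\[
U=VE_0+A+C^\#+WF_0,\qquad\text{so that}\qquad U^\#=V^{-1}E+C+A^\#+W^{-1}F .
\]
Then $U^\#U=E_0+CA+(CA)^\#+F_0=I$ and $UU^\#=E+AC+(AC)^\#+F=I$. Finally, $UQ_0=VE_0+A=QU$.
\end{proof}

\section{Analytic structure of $\q$}

The following criterion and its proof are due to Cartan \cite{Cartan}.

\begin{lem}\label{retract}
Let $M$ be a subset of a real Banach space $X$. Suppose that each $x_0\in M$ has an open neighborhood $\Omega$ in $X$ and an analytic map $\rho:\Omega\to X$ such that $\rho(\Omega)\subseteq M$ and $\rho(x)=x$ for $x\in M\cap\Omega$. Then $M$ is an analytic submanifold of $X$.
\end{lem}

\begin{proof}
Assume that $x_0=0$. Since $\rho\circ\rho=\rho$ near $0$, the differential $\pi=d\rho_0$ is a bounded projection. Define
\[
\varphi(x)=\pi\rho(x)+(1-\pi)(x-\rho(x)).
\]
Then $d\varphi_0=\pi^2+(1-\pi)^2=1$, so $\varphi$ is bianalytic near $0$. Also $\varphi(\rho(x))=\pi\rho(x)=\pi\varphi(x)$ near $0$. Hence, for $x$ close to $0$,
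\[
x\in M\iff\rho(x)=x\iff\pi\varphi(x)=\varphi(x)\iff\varphi(x)\in R(\pi).\qedhere
\]
\end{proof}

Taking $\rho=u$ recovers the known fact that $\uj$ is an analytic submanifold of $L(\h)$, and thus a Banach--Lie group.

Note also that an analytic map $f$ is a submersion if it has an analytic local cross section $\sigma$ through each point of its domain. Indeed, at that point $df\circ d\sigma=1$, so $df$ is onto and $d\sigma\circ df$ is a bounded projection with the same kernel as $df$.

\begin{teo}\label{manifold}
The sets $\q$ and $\e$ have the following properties.
\begin{enumerate}
\item[i)] Both are analytic submanifolds of $L(\h)$.
\item[ii)] Each orbit $\uj\cdot Q_0$ is an analytic homogeneous space of $\uj$. More precisely, $p_{Q_0}$ is an analytic submersion, the isotropy group $\mathcal G$ of $Q_0$ is a Banach--Lie subgroup, and the bijection $\uj/\mathcal G\to\uj\cdot Q_0$ is bianalytic.
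\item[iii)] The map $\Phi:\q\to\e$, $\Phi(Q)=QQ^\#$, is a surjective analytic submersion.
\end{enumerate}
\end{teo}

\begin{proof}
i) Let $Q_0\in\q$. By Theorem \ref{section}, the analytic map
\[
\rho(T)=s_{Q_0}(T)\,Q_0\,s_{Q_0}(T)^\#,\qquad T\in\Omega,
\]
takes values in $\q$ and fixes $\q\cap\Omega$ pointwise. So Lemma \ref{retract} applies to $\q$. The orbits and $\e$ are open in $\q$ by Corollary \ref{components}, hence they are submanifolds too.

\smallskip\noindent
ii) The map $p_{Q_0}$ and its cross sections \eqref{translate} are analytic, so $p_{Q_0}$ is a submersion. Its fiber $\mathcal G$ is therefore a submanifold of $\uj$ as well as a subgroup, i.e. a Banach--Lie subgroup. The last assertion holds because the analytic structure of $\uj/\mathcal G$ is the unique one for which the quotient map is a submersion.

\smallskip\noindent
iii) The map $\Phi$ is the restriction of a polynomial, and it fixes $\e$ pointwise. Let $Q_0\in\q$ and $E_0=\Phi(Q_0)$. For $E\in\e$ near $E_0$ put
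\[
\sigma(E)=s_{E_0}(E)\,Q_0\,s_{E_0}(E)^\#\in\q .
\]
Then $\sigma$ is analytic, $\sigma(E_0)=Q_0$, and $\Phi(\sigma(E))=s_{E_0}(E)E_0s_{E_0}(E)^\#=E$.
\end{proof}

\section{Product structure of $\q_\s$}

Fix $Q_0\in\q$, and let $\s=R(Q_0)$ and $\m_0=R(E_0)$. Write
\[
\q_\s=\{\,Q\in\q:R(Q)=\s\,\},\qquad \mathcal U_\s=\{\,U\in\uj:U(\s)=\s\,\}.
\]
On $\q_\s$ the square root in \eqref{formula} can be dropped.

\begin{prop}\label{global}
For every $Q\in\q_\s$, the operator $G=G(Q,Q_0)$ belongs to $\mathcal U_\s$, and $GQ_0G^\#=Q$. Thus $\mathcal U_\s$ acts transitively on $\q_\s$, and $Q\mapsto G(Q,Q_0)$ is a global continuous cross section of this action.
\end{prop}

\begin{proof}
Since $G^\#=G(Q_0,Q)$,
\[
G^\#G=E_0EE_0+P_0PP_0+(P_0PP_0)^\#+F_0FF_0 .
\]
By \eqref{ranges}, $P$ and $P_0$ have the same range $\s^\circ$. Hence $PP_0=P_0$ and $E_0P=F_0P=0$. Moreover, $E+P$ is the identity on $\s\supseteq R(E_0)$, and $F+P$ is the identity on $\s^{\ort}\supseteq R(F_0)$. Therefore
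\[
E_0EE_0=E_0(E+P)E_0=E_0,\qquad F_0FF_0=F_0(F+P)F_0=F_0,
\]
and $G^\#G=E_0+P_0+P_0^\#+F_0=I$. Exchanging $Q$ and $Q_0$ gives $GG^\#=I$. By \eqref{intertwine}, $GQ_0G^\#=Q$, and in particular $G(\s)=\s$.
\end{proof}

As in \cite{CMM}, let $\f$ be the set of regular subspaces $\m$ such that $\s=\m\sdo\s^\circ$, with the metric $\|E_\m-E_{\m'}\|$. By \eqref{ranges}, $\q_\s$ is the disjoint union of the \emph{decks}
\[
\q_{\s,\m}=\{\,Q\in\q_\s:QQ^\#=E_\m\,\},\qquad\m\in\f .
\]
The next statement is \cite[Lemma 5.4]{CMM}. The proof below is an operator form of the usual way of completing a neutral vector to a hyperbolic pair.

\begin{lem}\label{selection}
There is a continuous map $g:\f\to\q_\s$ with $g(\m)\in\q_{\s,\m}$ for all $\m\in\f$.
\end{lem}

\begin{proof}
Put $K=P_0(I-E_\m)$ and $D=K-\frac12KK^\#$. Since $E_\m P_0=0$, the operator $K$ is a projection onto $\s^\circ$, and $E_\m K=KE_\m=0$. It follows that $E_\m D=DE_\m=0$. The ranges of $K$ and $D$ lie in the neutral subspace $\s^\circ$, so $K^\#K=D^\#D=0$. Hence $DK=K$, which shows that $D$ is also a projection onto $\s^\circ$, and
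\[
DD^\#=(K-\tfrac12KK^\#)(K^\#-\tfrac12KK^\#)=KK^\#-\tfrac12KK^\#-\tfrac12KK^\#=0 .
\]
Thus $g(\m)=E_\m+D$ is a projection onto $\s$ with $g(\m)g(\m)^\#=g(\m)^\#g(\m)=E_\m$. It depends continuously on $E_\m$.
\end{proof}

\begin{teo}\label{product}
For $\m\in\f$ let $W_\m=G(g(\m),Q_0)$, and define
\[
r(Q)=W_\m^\#\,Q\,W_\m\qquad\text{for }Q\in\q_{\s,\m}.
\]
Then $Q\mapsto(R(QQ^\#),r(Q))$ is a homeomorphism of $\q_\s$ onto $\f\times\q_{\s,\m_0}$. In particular, $r:\q_\s\to\q_{\s,\m_0}$ is a continuous surjection which maps each deck homeomorphically onto $\q_{\s,\m_0}$.
\end{teo}

\begin{proof}
By Proposition \ref{global} and Lemma \ref{selection}, $W_\m\in\mathcal U_\s$ depends continuously on $\m$, and $W_\m E_0W_\m^\#=g(\m)g(\m)^\#=E_\m$. So conjugation by $W_\m$ is a bijection of $\q_{\s,\m_0}$ onto $\q_{\s,\m}$. Hence the map in the statement has the continuous inverse $(\m,Q')\mapsto W_\m Q'W_\m^\#$. The map itself is continuous because $Q\mapsto R(QQ^\#)$ is continuous for the metric of $\f$.
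\end{proof}

\begin{rem}\label{covering}
In \cite[Theorem 5.6]{CMM} a map $r$ is defined by the same rule, from the section and the selection constructed there, and it is called a covering map. What is verified there is the property in the last sentence of Theorem \ref{product}. The proof above works for any continuous section and selection, and it shows that $r$ is a trivial covering when $\q_\s$ is topologized as the disjoint union of its decks.

In the norm topology, $r$ is a trivial bundle with fiber $\f$. It is not a covering in the usual sense when $\m_0$ and $\s^\circ$ are both nonzero. Indeed, take $B=P_0BE_0\neq0$ and $X_t=E_0+tB$ for real $t$. Then $X_t^\#X_t=E_0$ and $X_tE_0=X_t$. So $X_tX_t^\#$ is the $J$-selfadjoint projection onto $\{f+tBf:f\in\m_0\}\in\f$. This is a nonconstant continuous curve, and therefore $\f$ is not discrete.
\end{rem}

\end{document}
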